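\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=25mm]{geometry}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}
\title{Convergent expansions of the lateral Casimir force and torque
for corrugated plates and cylinders.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain the lateral Casimir force between sinusoidally corrugated plates as a
convergent series with an explicit error bound at every order. For amplitudes
$h_1,h_2$, mean separation $a$ and wavenumber $k$, the ordinary perturbation
series converges when $h_1+h_2<a$ and $kh_i<1$. An elementary rearrangement of
its terms converges to the exact force whenever $h_1+h_2<a$, however steep the
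corrugations are. This holds for scalar semitransparent plates of any coupling,
including the Dirichlet limit, and for the electromagnetic field between
dielectrics or metals. We prove corresponding results for the torque on scalar
or perfectly conducting concentric cylinders, and we calculate the
next-to-leading-order torque in the Dirichlet limit.
\end{abstract}

\section{Introduction.}

The Casimir energy of two corrugated surfaces depends on their relative offset.
Plates therefore feel a lateral force, and concentric cylinders feel a torque
that could drive a noncontact gear. For plates the force is known to second
order in the amplitudes for perfect and real mirrors \cite{emig,rodrigues}.
Cavero-Pel\'aez, Milton, Parashar and Shajesh \cite{source,gearsI,gearsII}
reached fourth order for scalar plates and second order for scalar cylinders.
They tested the expansion against an exact weak-coupling formula, and left open
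both its error at strong coupling and the fourth-order torque. The fourth order
for a deformed plate facing a flat one was found in \cite{fosco}. Larger
amplitudes have been treated by evaluating exact determinant formulas
numerically \cite{buscher,lambrecht,wagner,lombardo}, and gentle slopes by the
derivative expansion \cite{DE}. We know of no proof that the series for the force
converges, and of no bound on its remainder.

More is known about diffraction at a single frequency. Bruno and Reitich proved
that the diffracted field is analytic in the height of a grating \cite{BR}, and
used conformal maps to improve the convergence of such series \cite{BR2}.
Nicholls and Reitich obtained analyticity by flattening the boundary \cite{NR};
see \cite{HDP} for recent frequency-explicit estimates. The Casimir problem calls
for a domain of analyticity common to all imaginary frequencies and momenta, on
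which the scattering determinant has no zeros. We find one by combining
flattening with the passivity argument of Lambrecht, Jaekel and Reynaud
\cite{passive}. The new observation is that a mirror remains passive when its
corrugation amplitude is \emph{complex}, inside an explicit ellipse that depends
neither on the frequency nor on the material.

Section 2 deals with plates. There we bound the energy for complex amplitudes and
deduce the convergence of the perturbation series and of its resummation.
Section 3 carries the argument over to cylinders and gives the fourth-order
torque. We work at zero temperature with $\hbar=c=1$.

\section{Corrugated parallel plates.}

The two surfaces are
\begin{equation}
z_1(y)=h_1\sin k(y+y_0),\qquad z_2(y)=a+h_2\sin ky .
\end{equation}
Physical amplitudes are positive and satisfy $h_1+h_2<a$. We treat two models
together.
\begin{itemize}
\item A massless scalar field. Each surface carries the potential
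$\lambda_i\delta(z-z_i(y))$ with $\lambda_i>0$, or a Dirichlet or Neumann
condition. Here we set $C=\pi^2/1440$.
\item The electromagnetic field. The regions $z<z_1$ and $z>z_2$ have
permittivities $\varepsilon_i(i\xi)$ that are positive and continuous for
$\xi>0$, as in the Drude and plasma models. Here we set $C=\pi^2/720$.
\end{itemize}
The energy of perfect conductors is the sum of the Dirichlet and Neumann energies
\cite{emig}, so they are also covered, with $C=\pi^2/720$.

Choose reference planes $z=\ell_1$ and $z=a-\ell_2$, with $\ell_i>|h_i|$ and
$g_0=a-\ell_1-\ell_2>0$. At imaginary frequency $\xi$, momentum $k_x$ and Bloch
momentum $q$, put
\[
\kappa^2=\xi^2+k_x^2,\qquad q_n=q+nk,\qquad \kappa_n=\sqrt{\kappa^2+q_n^2}.
\]
Our starting point is the standard scattering formula for the energy per unit
area \cite{lambrecht,rahi},
\begin{equation}
E=\int_0^\infty\frac{d\xi}{2\pi}\int_{-\infty}^{\infty}\frac{dk_x}{2\pi}
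\int_{-k/2}^{k/2}\frac{dq}{2\pi}\,\ln\det(1-R_1U_-R_2U_+),
\qquad U_\pm=\diag\big(e^{-\kappa_ng_0\pm iq_ny_0}\big).
\label{scat}
\end{equation}
Here $R_i$ is the reflection operator of plate $i$ at zero offset, referred to
its reference plane. The value of $E$ does not depend on the $\ell_i$. The lateral
force per unit area is $F=-\partial E/\partial y_0$.

For complex amplitudes with $k|\Im h_i|<1$ we define an effective gap,
\begin{equation}
g(h_1,h_2)=a-\sum_{i=1}^2\frac{|\Re h_i|}{\sqrt{1-k^2(\Im h_i)^2}} .
\label{gap}
\end{equation}
The central result is the following. \emph{The energy extends to a holomorphic
function of $(h_1,h_2,y_0)$ on the domain $k|\Im h_i|<1$,
$|\Im y_0|<g(h_1,h_2)$, and there}
\begin{equation}
|E|\le M(g,\Im y_0),\qquad M(g,\eta)=\frac{C\,g}{(g^2-\eta^2)^2}.
\label{main}
\end{equation}
The next two subsections prove this.

\subsection{Reflection for complex amplitudes.}

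We consider plate 1 at $y_0=0$ and drop its label. Plate 2 is treated in the same
way after reversing $z$. For real $|h|<\ell$ the substitution
\begin{equation}
z=\zeta+h\chi(\zeta)\sin ky,\qquad \chi(\zeta)=\max(0,1-|\zeta|/\ell),
\end{equation}
is bi-Lipschitz, moves the surface to $\zeta=0$ and fixes the reference plane. Put
\[
\alpha=\chi'\sin ky,\qquad \beta=k\chi\cos ky,\qquad J=1+h\alpha .
\]
Then $dz=J\,d\zeta$, $\partial_z=J^{-1}\partial_\zeta$ and
$\partial_y|_z=\partial_y-h\beta J^{-1}\partial_\zeta$. The scalar action of the
region behind the reference plane becomes
\begin{equation}
Q_h(v,u)=\int_{\zeta<\ell}\big[\nabla\bar v\cdot G\nabla u+\kappa^2J\bar vu\big]
+\lambda\int_{\zeta=0}\bar vu ,
\label{form}
\end{equation}
where $\nabla=(\partial_y,\partial_\zeta)$, the $y$ integrals are averages over
one period, and
\begin{equation}
G=\begin{pmatrix}P&-S\\-S&(1+S^2)/P\end{pmatrix},\qquad P=J,\quad S=h\beta .
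\label{G}
\end{equation}
The fields are Bloch functions in the Sobolev space $H^1$. For a Dirichlet or
Neumann plate we keep only $0<\zeta<\ell$ and omit the last term of (\ref{form}),
imposing $u=0$ at $\zeta=0$ in the Dirichlet case.

For the electromagnetic field we transform the electric field as a one-form. With
$\hat G=\diag(J,G)$ in the directions $(x;y,\zeta)$ this gives
\begin{equation}
Q_h(v,u)=\int_{\zeta<\ell}\big[\operatorname{curl}\bar v\cdot
\hat G^{-1}\operatorname{curl}u+\xi^2\varepsilon\,\bar v\cdot\hat Gu\big]
\label{formEM}
\end{equation}
on Bloch fields in $H(\operatorname{curl})$, where $\varepsilon=1$ for $\zeta>0$.
In every case the space of fields is independent of $h$, so these formulas define
$Q_h$ for complex $h$ as well.

The matrix $G$ is symmetric, so its Hermitian part is $\Re G$. Separating real and
imaginary parts gives, for any complex $P\neq0$ and $S$,
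\begin{equation}
\det\Re G=\frac{(\Re P)^2-[\Im(S\bar P)]^2}{|P|^2}.
\end{equation}
Therefore
\begin{equation}
\Re G>0\quad\Longleftrightarrow\quad \Re P>|\Im(S\bar P)| .
\label{crit}
\end{equation}
For (\ref{G}) this reads $1+\alpha\Re h>|\beta\Im h|$, which also implies
$\Re J>0$. Now $|\alpha|\le|\sin ky|/\ell$ and $|\beta|\le k|\cos ky|$. By the
Cauchy--Schwarz inequality the condition holds, uniformly in position, for each
$h$ in the ellipse
\begin{equation}
(\Re h/\ell)^2+(k\Im h)^2<1 .
\label{ellipse}
\end{equation}
The Hermitian part of $\hat G^{-1}$ is
$(\hat G^{-1})^\dagger(\Re\hat G)\hat G^{-1}$, which is then positive too. Thus, for
$\xi>0$, the form $Q_h$ is bounded and holomorphic on (\ref{ellipse}), and it is
coercive: $\Re Q_h(u,u)$ is at least a positive multiple of the squared norm of $u$.

Next we express $R$ through $Q_h$. Let $u_n$ be the Fourier coefficients of the
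field on the reference plane, and define
\[
\Pi u=\big(\sqrt{\kappa_n}\,u_n\big)\quad\text{or}\quad
\Pi u=\big(\sqrt{\kappa_n}\,u_n^{\rm TE},\ \xi u_n^{\rm TM}/\sqrt{\kappa_n}\big).
\]
The labels TE and TM denote the tangential components perpendicular and parallel
to $(k_x,q_n)$. The map $\Pi$ is bounded into the square-summable sequences. For
scalars this is the trace theorem. For the electric field, $\|\Pi u\|^2$ is the
minimum of the vacuum action over fields with the same tangential trace.

Let $f$ be the incident amplitudes in this normalization, so that $\Pi u=f+Rf$.
For real $h$, integration by parts in $Q_h(v,u)$ leaves a boundary term containing
$\partial_zu$, or $\partial_zu_\parallel-\nabla_\parallel u_z$ for the electric
field. On a wave $e^{\pm\kappa_nz}$ this equals the boundary value times
$\pm\kappa_n$ (scalar and TE) or $\pm\xi^2/\kappa_n$ (TM). Hence
\begin{equation}
Q_h(v,u)=\langle\Pi v,f-Rf\rangle=\langle\Pi v,2f-\Pi u\rangle
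\quad\text{for all }v,
\label{var}
\end{equation}
and so
\begin{equation}
R(h)=2\Pi(Q_h+\Pi^\dagger\Pi)^{-1}\Pi^\dagger-1 .
\label{R}
\end{equation}
By the Lax--Milgram lemma the inverse exists throughout (\ref{ellipse}), and
(\ref{R}) continues $R$ holomorphically to that ellipse. Setting $v=u$ in
(\ref{var}) gives $\|f\|^2-\|Rf\|^2=\Re Q_h(u,u)\ge0$. We conclude that
\begin{equation}
\|R(h)\|\le1\quad\text{throughout the ellipse (\ref{ellipse}).}
\label{contr}
\end{equation}

\subsection{Bound on the energy.}

Let $\eta=\Im y_0$ with $|\eta|<g_0$. The singular values of $U_\pm$ are
$e^{-\kappa_ng_0\mp q_n\eta}<1$. H\"older's inequality for the Schatten norms
\cite{simon}, together with (\ref{contr}), gives
\[
|\Tr(R_1U_-R_2U_+)^j|\le\|U_-\|_{2j}^j\|U_+\|_{2j}^j
\le\tfrac12\big(\|U_-\|_{2j}^{2j}+\|U_+\|_{2j}^{2j}\big).
\]
We divide by $j$ and sum. The round-trip series for the logarithm converges, and
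\begin{equation}
|\ln\det(1-R_1U_-R_2U_+)|\le-\frac12\sum_\pm\sum_n
\ln\big(1-e^{-2(\kappa_ng_0\pm q_n\eta)}\big),
\label{detbound}
\end{equation}
where each $n$ counts twice in the electromagnetic case.

In (\ref{scat}) the sum over $n$ extends the $q$ integral to the whole line. In
spherical coordinates for $(\xi,k_x,q_n)$, the integral of the right-hand side of
(\ref{detbound}) is
\[
\frac C2\int_{-1}^1\frac{dx}{(g_0+\eta x)^3}=M(g_0,\eta).
\]
The majorant in (\ref{detbound}) is even and convex in $\eta$, so it increases with
$|\eta|$ and the domination is locally uniform. Hence (\ref{scat}) is holomorphic,
and bounded by $M(g_0,\eta)$, on the product of the two ellipses and the strip
$|\eta|<g_0$.

Different choices of $\ell_1,\ell_2$ give convex domains, and the corresponding
functions agree at real points near the origin. They therefore agree on overlaps
and define one function. Letting $\ell_i$ decrease to
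$|\Re h_i|/\sqrt{1-k^2(\Im h_i)^2}$ proves (\ref{main}).

\subsection{Perturbation series.}

Fix physical amplitudes and multiply both by a complex number $s$. A translation by
half a period shows that the energy is even in $s$, so
\begin{equation}
E(sh_1,sh_2,y_0)=\sum_{n\ge0}E^{(2n)}(y_0)\,s^{2n},\qquad
F^{(2n)}=-\frac{\partial E^{(2n)}}{\partial y_0}.
\label{series}
\end{equation}
The coefficients are generated by expanding the inverse in (\ref{R}) about the flat
plate. The terms $F^{(2)}$ and $F^{(4)}$ are the leading and next-to-leading orders.

The coefficient of $h^j$ in $Q_h$, and hence in $R$, changes the index of $q_n$ by at
most $j$. In a trace the net changes due to the two plates cancel, and a net change
$l$ at plate 1 carries the phase $e^{ilky_0}$. Thus $E^{(2n)}$ is a trigonometric
polynomial in $ky_0$ of degree at most $n$. Bernstein's inequality for such
polynomials gives
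\begin{equation}
\max_{y_0}|F^{(2n)}|\le nk\max_{y_0}|E^{(2n)}| .
\label{bern}
\end{equation}

Define
\begin{equation}
\varrho=\max\Big\{\frac{h_1+h_2}{a},\ kh_1,\ kh_2\Big\}.
\end{equation}
For complex $h$ with $k|h|<1$ one has $(\Re h)^2\le|h|^2[1-k^2(\Im h)^2]$. It follows
that $g(sh_1,sh_2)\ge a(1-|s|\varrho)$ for $|s|<1/\varrho$. Cauchy's estimate on the
circle $|s|\varrho=N/(N+3)$ then yields
\[
|E^{(N)}|\le\frac C{a^3}\Big(\frac{N+3}3\Big)^3\Big(1+\frac3N\Big)^N\varrho^N .
\]
Since $e^3/27<3/4$, equation (\ref{bern}) gives, for every even $N\ge2$ and every
offset,
\begin{equation}
|F^{(N)}|\le\frac38\,N(N+3)^3\varrho^N\,\frac{kC}{a^3}.
\label{coef}
\end{equation}
\emph{The perturbation series therefore converges to the exact force whenever
$h_1+h_2<a$ and $kh_i<1$. The error of any truncation is at most the sum of
(\ref{coef}) over the omitted orders.}

\subsection{Nonperturbative result.}

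We now remove the restriction on the slope by a conformal change of variable, in the
spirit of \cite{BR2}. Choose any $A$ with $1<A<a/(h_1+h_2)$ and set
\[
B=\min\Big\{A,\frac1{kh_1},\frac1{kh_2}\Big\},\qquad g_A=a-A(h_1+h_2).
\]
By (\ref{gap}), $g(sh_1,sh_2)\ge g_A$ in the ellipse $(\Re s/A)^2+(\Im s/B)^2<1$. Define
\begin{equation}
s(w)=A\tanh(\tau\artanh w),\qquad \tau=\frac4\pi\arctan\frac BA,\qquad
w_*=\tanh\Big(\frac1\tau\artanh\frac1A\Big).
\label{map}
\end{equation}
Then $s(w_*)=1$ and $0<w_*<1$. The image of the unit disc is the lens bounded by the
two circular arcs from $-A$ to $A$ through $\pm iB$. Its points $s=s_1+is_2$ obey
\[
s_1^2+s_2^2+\frac{A^2-B^2}{B}|s_2|<A^2,\qquad |s_2|<B .
\]
Because $|s_2|\ge s_2^2/B$, the lens lies inside the ellipse.

The energy is thus an even holomorphic function of $w$ in the unit disc. It is bounded
by $M(g_A,\eta)$ when $|\Im y_0|=\eta<g_A$, and by Cauchy's estimate so is each of its
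Taylor coefficients. The coefficient of $w^{2n}$ in the force is
\begin{equation}
\tilde F_n=\sum_{j=1}^nF^{(2j)}\,[w^{2n}]\,s(w)^{2j},
\label{Ftilde}
\end{equation}
where $[w^{2n}]$ extracts a Taylor coefficient. It involves only perturbative terms of
order at most $2n$. For example,
\[
\tilde F_1=A^2\tau^2F^{(2)},\qquad
\tilde F_2=\tfrac23A^2\tau^2(1-\tau^2)F^{(2)}+A^4\tau^4F^{(4)} .
\]

The corresponding coefficient of the energy again has degree at most $n$ in $ky_0$, so
Bernstein's inequality applies. Alternatively, shifting the $y_0$ contour bounds its
$l$th Fourier coefficient by $M(g_A,\eta)e^{-|l|k\eta}$, and we may sum over
$0<|l|\le n$. These two estimates give
\begin{equation}
|\tilde F_n|\le k\min\Big\{\frac{nC}{g_A^3},\ n(n+1)\,e^{-k\eta}M(g_A,\eta)\Big\},
\qquad0\le\eta<g_A .
\label{Ftbound}
\end{equation}
Summing the first of them, we arrive at the following result. \emph{For all amplitudes
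with $h_1+h_2<a$, all wavenumbers and all offsets, the exact force is
$F=\sum_{n\ge1}\tilde F_nw_*^{2n}$, and}
\begin{equation}
\Big|F-\sum_{n=1}^N\tilde F_nw_*^{2n}\Big|\le
\frac{kC}{g_A^3}\,\frac{(N+1)\,w_*^{2N+2}}{(1-w_*^2)^2}.
\label{resum}
\end{equation}

\subsection{Discussion.}

The constant in (\ref{main}) is optimal, since flat perfect mirrors attain it at
$\eta=0$. The rate $\varrho$ is also optimal for the energy series when
$kh_i\le(h_1+h_2)/a$, which for equal amplitudes means $ka\le2$.

To see this, take Dirichlet plates with $ky_0=\pi$. As $s$ increases to
$1/\varrho=a/(h_1+h_2)$, the distance $\delta$ between facing crests tends to zero. In the
worldline representation \cite{gies} the interaction energy is
\[
-\frac1{32\pi^2}\int_0^\infty\frac{dT}{T^3}\int d^3x\ \mathcal P(x,T),
\]
where $\mathcal P$ is the probability that a Brownian loop based at $x$, of proper time
$T$, meets both surfaces. For small $\delta$, the cross-section behind each surface
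contains a disc of radius $\delta$ touching the crest. Keep only
$\delta^2<T<2\delta^2$ and points within $\delta$ of the midpoint between the crests. By
scaling, the probability of entering both discs is then bounded below independently of
$\delta$. Hence $-E\ge{\rm const}\cdot k/\delta^2\to\infty$. Since $E$ is analytic for
$|s|<1/\varrho$, the series (\ref{series}) has radius exactly $1/\varrho$.

In \cite{source} the accuracy of the Dirichlet expansion was inferred from the
weak-coupling case. Equations (\ref{coef}) and (\ref{resum}) bound the error directly,
for every coupling and for real materials. The bounds are conservative at low order. For
Dirichlet plates with equal amplitudes and $ka\ll1$, the leading force has amplitude
$\frac32\varrho^2kC/a^3$, while (\ref{coef}) allows about $1640\,\varrho^6kC/a^3$ at sixth
order. A fourth-order truncation is therefore usefully certified only for
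$\varrho\lesssim0.1$, and larger amplitudes need more terms. For steep corrugations
$w_*$ is close to one and the guaranteed convergence is slow. We do not claim that
$kh_i<1$ is necessary for the ordinary series, and we do not treat interlocking teeth,
$h_1+h_2\ge a$.

\section{Corrugated concentric cylinders.}

The surfaces are now
\begin{equation}
r=a_1+h_1\sin\nu(\theta+\theta_0),\qquad r=a_2+h_2\sin\nu\theta,
\end{equation}
where $\nu$ is a positive integer, $h_1<a_1$ and $h_1+h_2<a=a_2-a_1$. Each surface carries
a radial $\delta$-potential of strength $\lambda_i$ as in \cite{source}, or a Dirichlet or
Neumann condition. Perfect conductors are again the sum of the last two cases. We take
reference circles $r_1=a_1+\ell_1<r_2=a_2-\ell_2$ with $h_i<\ell_i<a_i$, and write
$L=\ln(r_2/r_1)$. The energy and torque per unit length are
\begin{equation}
E=\frac1{4\pi}\int_0^\infty\kappa\,d\kappa\,\ln\Delta(\kappa),\qquad
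\mathcal T=-\frac{\partial E}{\partial\theta_0},
\label{Ecyl}
\end{equation}
where $\Delta$ is the scattering determinant in the basis of waves
$K_m(\kappa r)e^{im\theta}$ and $I_m(\kappa r)e^{im\theta}$ \cite{rahi}.

The proof of (\ref{contr}) used the fact that incident and reflected waves have opposite
logarithmic derivatives. This fails for $K_m$ and $I_m$, so we first change basis.

\subsection{Choice of basis.}

In the variable $t=\ln r$ the radial equation is $u_{tt}=(m^2+\kappa^2e^{2t})u$. Fix
$\kappa>0$ and real amplitudes. For each $m$ choose two positive solutions on $[r_1,r_2]$,
with $\varphi_m$ decreasing, $\psi_m$ increasing and $\varphi_m(r_1)=\psi_m(r_2)=1$. They
define the diagonal matrices $\mu=\varphi(r_2)$, $\mu'=\psi(r_1)$ and
\[
Y_1=-\frac{\varphi_t}{\varphi}\Big|_{r_1},\quad Y_1'=\frac{\psi_t}{\psi}\Big|_{r_1},\quad
Y_2=\frac{\psi_t}{\psi}\Big|_{r_2},\quad Y_2'=-\frac{\varphi_t}{\varphi}\Big|_{r_2}.
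\]
We require that $\mu,\mu'$ decay exponentially in $|m|$ and that the four $Y$'s be
comparable to $1+|m|$. The pair $K_m,I_m$ has these properties.

Let $\Lambda_i:H^{1/2}\to H^{-1/2}$ be the nonnegative Dirichlet-to-Neumann operator of
the region behind circle $i$, including its wall. It maps the boundary value of a
solution to $u_t$ for $i=1$ and to $-u_t$ for $i=2$. Matching on the circles gives
\begin{equation}
R_i=(\Lambda_i+Y_i)^{-1}(Y_i'-\Lambda_i),\qquad\Delta=\det(1-R_1\mu'R_2\mu).
\end{equation}

\emph{The torque is the same in every such basis.} Indeed, the Dirichlet-to-Neumann
matrix $\mathcal G$ of the empty annulus is basis independent and satisfies
\[
\mathcal G\mathcal N=\begin{pmatrix}Y_1&-Y_1'\mu'\\-Y_2'\mu&Y_2\end{pmatrix},\qquad
\mathcal N=\begin{pmatrix}1&\mu'\\\mu&1\end{pmatrix}.
\]
In particular $\mathcal G-\diag(Y_1,Y_2)$ is exponentially small in $|m|$. Put
$\mathcal K=\diag(\Lambda_i)+\mathcal G$ and $\mathcal K_0=\diag(\Lambda_i+Y_i)$. Then
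\[
\mathcal K_0^{-1}\mathcal K\mathcal N=\begin{pmatrix}1&-R_1\mu'\\-R_2\mu&1\end{pmatrix},
\qquad\text{so}\qquad\Delta=\det(\mathcal K_0^{-1}\mathcal K)\det\mathcal N .
\]
Each of these operators differs from the identity by a trace-class term. For a second
basis, marked by tildes, it follows that
\[
\frac{\Delta}{\tilde\Delta}=\frac{\det\mathcal N}{\det\tilde{\mathcal N}}
\prod_{i=1}^2\det\big[(\Lambda_i+Y_i)^{-1}(\Lambda_i+\tilde Y_i)\big].
\]
A rotation conjugates $\Lambda_1$ by $\diag(e^{im\theta_0})$, which commutes with $Y_1$
and $\tilde Y_1$. The ratio is therefore independent of $\theta_0$, as claimed.

We now construct a basis with $Y_i'=Y_i$, using the image admittances of two-port network
theory. Let $(T_{jl})$ be the matrix that carries $(u,u_t)$ from $r_1$ to $r_2$. It has
unit determinant and positive entries. Define
\[
Y_1=\sqrt{\frac{T_{11}T_{21}}{T_{22}T_{12}}},\qquad
Y_2=\sqrt{\frac{T_{22}T_{21}}{T_{11}T_{12}}},\qquad
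e^{\pm\sigma_m}=\sqrt{T_{11}T_{22}}\pm\sqrt{T_{12}T_{21}} .
\]
Multiplication shows that
\[
T\begin{pmatrix}1\\\pm Y_1\end{pmatrix}
=\sqrt{Y_1/Y_2}\;e^{\pm\sigma_m}\begin{pmatrix}1\\\pm Y_2\end{pmatrix}.
\]
These two solutions form the basis we want. If amplitudes on circle $i$ are weighted by
$\sqrt{Y_i}$, both propagation factors become $e^{-\sigma_m}$.

The Picard series for $T$ has positive terms. Each entry therefore lies between its values
for the constant potentials $m^2+\kappa^2r_1^2$ and $m^2+\kappa^2r_2^2$. This gives
$Y_i\sim|m|$ at large $|m|$ and, since $\cosh\sigma_m=\sqrt{T_{11}T_{22}}$,
\begin{equation}
\sigma_m\ge L\sqrt{m^2+\kappa^2r_1^2}.
\label{sigma}
\end{equation}
We write $\tilde E$ for (\ref{Ecyl}) in this basis. Equations (\ref{var}) and (\ref{R}) now
hold with $\Pi u=(\sqrt{Y_i}\,u_m)$.

\subsection{Convergence.}

We flatten wall $i$, at zero offset, by $r=\rho+h\chi(\rho-a_i)\sin\nu\theta$, with
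$\ell=\ell_i$ in $\chi$. Put
\[
\alpha=\chi'\sin\nu\theta,\qquad\beta=\frac{\nu\chi}{\rho}\cos\nu\theta,\qquad
\gamma=\frac\chi\rho\sin\nu\theta,\qquad J_r=1+h\alpha,\qquad J_\theta=1+h\gamma .
\]
Since $\ell_i<a_i$, we have $\chi/\rho\le1/a_i$. In the orthonormal polar frame the bulk
action has the form (\ref{form}), (\ref{G}), with $J=J_rJ_\theta$, $P=J_r/J_\theta$ and
$S=h\beta/J_\theta$. The surface term has the weight $\lambda_i(a_i+h\sin\nu\theta)$, whose
real part is positive for $|\Re h|<\ell_i$. By (\ref{crit}), $Q_h$ is then coercive provided
that, uniformly in position,
\begin{equation}
\Re(J_r\bar J_\theta)>|\beta\Im h|,\qquad\Re(J_rJ_\theta)>0 .
\label{critcyl}
\end{equation}
We verify this on two sets. The first is
\begin{equation}
|\Re h|<\ell_i,\qquad
\Big(1-\frac{|\Re h|}{\ell_i}\Big)\Big(1-\frac{|\Re h|}{a_i}\Big)>
\frac{\nu|\Im h|}{a_i}+\frac{(\Im h)^2}{\ell_ia_i}.
\label{setA}
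\end{equation}
Here (\ref{critcyl}) is immediate, because its two left-hand sides equal
$(1+\alpha\Re h)(1+\gamma\Re h)\pm\alpha\gamma(\Im h)^2$. The second set is the disc
\begin{equation}
|h|<\min\big\{a_i/\nu,\ (\ell_i^{-2}+a_i^{-2})^{-1/2}\big\},
\label{setB}
\end{equation}
on which $|h|^2(\alpha^2+\beta^2+\gamma^2)<1$. We use the identity
\[
4\big[\Re(J_r\bar J_\theta)\mp\beta\Im h\big]
=|2+h(\alpha+\gamma\pm i\beta)|^2-|h|^2|\alpha-\gamma+i\beta|^2 .
\]
It is positive because
$|\alpha+\gamma+i\beta|+|\alpha-\gamma+i\beta|\le2\sqrt{\alpha^2+\beta^2+\gamma^2}$. Moreover
$|\arg J_rJ_\theta|\le\arcsin|h\alpha|+\arcsin|h\gamma|<\pi/2$. So (\ref{critcyl}) holds here
too.

As in section 2.1, $R_i$ is now a holomorphic contraction on the union of (\ref{setA}) and
(\ref{setB}). For real $\theta_0$, the argument leading to (\ref{detbound}), combined with
(\ref{sigma}), gives
\[
|\tilde E|\le-\frac1{4\pi r_1^2}\sum_m\int_{|m|}^\infty\omega\,d\omega\,\ln(1-e^{-2L\omega}).
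\]
The terms decrease in magnitude with $|m|$, so the sum is bounded by the $m=0$ term plus the
integral over $m$. Hence $\tilde E$ is holomorphic in both amplitudes on these sets, with
\begin{equation}
|\tilde E|\le M_c=\frac{\pi^3}{720\,r_1^2L^3}+\frac{\zeta(3)}{16\pi r_1^2L^2}.
\end{equation}
The evenness and degree arguments of section 2.3 apply with $\nu\theta_0$ in place of $ky_0$.
Two results follow.

First, \emph{the perturbation series converges to the exact torque if}
\begin{equation}
\nu h_i<a_i,\qquad\sqrt2\,h_i<a_i,\qquad\sum_{i=1}^2\frac{h_i}{\sqrt{1-h_i^2/a_i^2}}<a .
\label{cylconv}
\end{equation}
Under these conditions we can choose the $\ell_i$ and some $A>1$ so that each $Ah_i$ lies in
the disc (\ref{setB}). The Cauchy and Bernstein inequalities then give
\begin{equation}
|\mathcal T^{(2n)}|\le n\nu M_cA^{-2n}.
\label{cylcoef}
\end{equation}

Second, \emph{the resummed series converges for every $\nu$ and all amplitudes with $h_1<a_1$
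and $h_1+h_2<a$.} Choose $A>1$ with $Ah_i<\ell_i$, and then $0<B\le A$ so small that
$(A+iB)h_1$ and $(A+iB)h_2$ satisfy (\ref{setA}). The same is then true of $sh_1$ and $sh_2$
throughout the rectangle $|\Re s|<A$, $|\Im s|<B$, which contains the lens of (\ref{map}).
Defining $\tilde{\mathcal T}_n$ as in (\ref{Ftilde}), we obtain
\begin{equation}
\Big|\mathcal T-\sum_{n=1}^N\tilde{\mathcal T}_nw_*^{2n}\Big|\le
\nu M_c\,\frac{(N+1)\,w_*^{2N+2}}{(1-w_*^2)^2}.
\label{cylresum}
\end{equation}

\subsection{Dirichlet limit.}

\subsubsection{All orders.}

To calculate the coefficients we use a third basis, in which $\varphi_m$ vanishes at $a_2$ and
$\psi_m$ vanishes at $a_1$. It meets the requirements of section 3.1. We rescale it so that
$\varphi_m(a_1)=\psi_m(a_2)=1$, which does not affect the traces below. Define
\begin{gather}
D_m=I_m(\kappa a_2)K_m(\kappa a_1)-I_m(\kappa a_1)K_m(\kappa a_2),\qquad d_m=1/D_m,\nonumber\\
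p_m^{(i)}=\frac12+a_i\frac{\partial\ln D_m}{\partial a_i},\qquad
W_m^{(i)}=m^2-\frac14+\kappa^2a_i^2,\qquad\hat h_i=\frac{h_i}{a_i}.
\end{gather}
Near wall $i$ put $r=a_i(1+x)$. Let $u$ and $v$ be the solutions of
$f''=[\kappa^2a_i^2+(m^2-\frac14)(1+x)^{-2}]f$ that begin as
\[
u=\sum_ju_jx^j=1+p^{(i)}x+\tfrac12W^{(i)}x^2+\dots,\qquad
v=\sum_jv_jx^j=x+\tfrac16W^{(i)}x^3+\dots
\]
We regard their coefficients as diagonal matrices in $m$. By the Bessel Wronskian,
$\sqrt{1+x}\,(\varphi,\psi)$ equals $(u,vd)$ at wall 1 and $(-vd,u)$ at wall 2.

After a common rotation the walls lie at $x=\hat h_1\cos\nu(\theta+\theta_0)$ and
$x=\hat h_2\cos\nu\theta$. Let $X_1$ and $X_2$ denote multiplication by these functions. The
Dirichlet conditions on $\sum_m(b_m\varphi_m+c_m\psi_m)e^{im\theta}$ become $b=-Z_1dc$ and
$c=Z_2db$, where $Z_i$ is the formal series
\begin{equation}
Z=\Big(\sum_jX^ju_j\Big)^{-1}\sum_jX^jv_j
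=X-XpX+XpXpX-\tfrac12X^2WX+\tfrac16X^3W+\dots
\label{Z}
\end{equation}

This gives the true Taylor coefficients of the reflection matrices, without any appeal to the
Rayleigh hypothesis. For one incident mode, the series truncated at order $N$ is a finite sum of
exact solutions that satisfies the wall condition up to $O(h_i^{N+1})$. Its scattered part
vanishes on the mean circle of the other wall, as the exact scattered field does. By the maximum
principle it differs from the exact field by $O(h_i^{N+1})$. Therefore, order by order,
\begin{equation}
\mathcal T=-\frac1{4\pi}\int_0^\infty\kappa\,d\kappa\,
\frac{\partial}{\partial\theta_0}\Tr\ln(1+Z_1dZ_2d).
\label{allorders}
\end{equation}
At each order the integrand equals the one obtained from $\tilde E$, so the integral converges by
section 3.2.

\subsubsection{Next-to-leading order.}

The operator $X_i$ shifts $m$ by $\pm\nu$ with weight $\hat h_i/2$, multiplied for $i=1$ by
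$e^{\pm i\nu\theta_0}$. Leaving out these phases, the first three orders of (\ref{Z}) have the
matrix elements
\[
Z^{[1]}_{m+\nu,m}=\frac{\hat h}2,\qquad
Z^{[2]}_{m+\nu,m-\nu}=-\frac{\hat h^2}4p_m,\qquad
Z^{[3]}_{m+\nu,m}=\frac{\hat h^3}8\Gamma_m,
\]
and the transposed elements are the same. There are three paths of three steps from $m$ to $m+\nu$.
Their $W$ terms add up to $\frac12W_m-W_{m+\nu}-\frac12W_{m-\nu}$, and since $W_m$ is quadratic in
$m$ we find
\begin{equation}
\Gamma_m=p_{m-\nu}p_m+p_mp_{m+\nu}+p_{m+\nu}p_{m+2\nu}-\tfrac12(W_m+W_{m+\nu})-\nu^2 .
\end{equation}
Through fourth order, the terms of the logarithm that depend on $\theta_0$ are
\begin{align*}
\Tr Z_1^{[1]}dZ_2^{[1]}d&=\tfrac12\hat h_1\hat h_2\cos\nu\theta_0\sum_md_md_{m+\nu},\\
\Tr Z_1^{[3]}dZ_2^{[1]}d&=\tfrac18\hat h_1^3\hat h_2\cos\nu\theta_0
\sum_m\Gamma_m^{(1)}d_md_{m+\nu},\\
\Tr Z_1^{[2]}dZ_2^{[2]}d&=\tfrac18\hat h_1^2\hat h_2^2\cos2\nu\theta_0
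\sum_mp_m^{(1)}p_m^{(2)}d_{m-\nu}d_{m+\nu}+{\rm const},\\
-\tfrac12\Tr\big(Z_1^{[1]}dZ_2^{[1]}d\big)^2&=-\tfrac1{16}\hat h_1^2\hat h_2^2\cos2\nu\theta_0
\sum_md_m^2d_{m+\nu}^2+{\rm const},
\end{align*}
together with the second line with the walls exchanged. The first line gives
\[
\mathcal T^{(2)}=\frac{\nu\hat h_1\hat h_2}{8\pi}\sin\nu\theta_0
\int_0^\infty\kappa\,d\kappa\sum_md_md_{m+\nu},
\]
which is the torque found in \cite{source,gearsII}. The other lines give the next order,
\begin{align}
\mathcal T^{(4)}=\frac{\nu\hat h_1\hat h_2}{32\pi}\int_0^\infty\kappa\,d\kappa\sum_m
\bigg\{&\sin\nu\theta_0\,\frac{\hat h_1^2\Gamma_m^{(1)}+\hat h_2^2\Gamma_m^{(2)}}{D_mD_{m+\nu}}
\nonumber\\
&+\hat h_1\hat h_2\sin2\nu\theta_0
\bigg[\frac{2p_m^{(1)}p_m^{(2)}}{D_{m-\nu}D_{m+\nu}}-\frac1{D_m^2D_{m+\nu}^2}\bigg]\bigg\}.
\label{T4}
\end{align}

\subsection{Discussion.}

The limit of large radii provides an independent check of (\ref{T4}). Let the mean radius $R$ grow
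with $a$, $k=\nu/R$ and $q=m/R$ fixed. Put $\omega_j=a\sqrt{\kappa^2+(q+jk)^2}$ and
$\Omega_j=\omega_j\coth\omega_j$. Then
\[
\frac aRd_{m+j\nu}\to\frac{\omega_j}{\sinh\omega_j},\qquad
\frac aRp^{(i)}_{m+j\nu}\to(-1)^i\Omega_j,\qquad
\frac{a^2}{R^2}W_{m+j\nu}\to\omega_j^2 .
\]
The weight $d_md_{m+\nu}$ is symmetric under $q\to-q-k$. Under the integral we may therefore replace
$2(ka)^2$ by $\omega_{-1}^2-\omega_0^2$, and $(a/R)^2\Gamma_m$ by
\[
\tfrac12\big[4\Omega_0\Omega_{-1}+2\Omega_0\Omega_1-\omega_0^2-\omega_{-1}^2\big].
\]
This is the bracket in the function $A_D^{(3,1)}$ of \cite{source}. In the same way the square
bracket in (\ref{T4}), multiplied by $(a/R)^4$, becomes minus the integrand of $A_D^{(2,2)}$ after a
shift of $q$. With the prefactors included, $\mathcal T^{(4)}/2\pi R^2$ reproduces the fourth-order
force per unit area of \cite{source,gearsI}, which was derived there by a different method.

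The second harmonic in (\ref{T4}) is the lowest-order departure from a sinusoidal torque. Such
departures were seen numerically at larger amplitudes in \cite{lombardo}. In the range
(\ref{cylconv}), everything beyond fourth order is bounded by (\ref{cylcoef}). For all other
amplitudes with $h_1<a_1$ and $h_1+h_2<a$, the coefficients generated by (\ref{allorders}) still
determine the exact torque, with the error bound (\ref{cylresum}).

\end{document}
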